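\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\dn}{\mathop{\rm dn}}
\newcommand{\sn}{\mathop{\rm sn}}
\newcommand{\cn}{\mathop{\rm cn}}

\begin{document}

\begin{center}
{\Large\bf An Optimal Chebyshev Parameterisation for PDFs and its\\[1ex]
Accuracy for the Lepton Charge Asymmetry}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the best argument $y(x)$ for the Chebyshev polynomials used to parameterise parton distribution functions (PDFs), which in the MSTW and MSHT fits is $y=1-2\sqrt x$. We consider all PDFs obtained by evolving finite sums of terms $x^\delta(1-x)^\eta$ to any scale, up to NNLO. We prove that they are holomorphic in a half-plane of the modular variable $t=K(\sqrt{1-x^2})/K(x)$. This leads to an explicit argument, and we show that it is the only one with the fastest rate of convergence on a given range of $x$. For $10^{-5}\le x\le0.99$ the error with $n$ polynomials falls asymptotically like $3.20^{-n}$, whereas the standard argument cannot guarantee better than $1.12^{-n}$. Letting the range grow with $n$ gives an error $O(e^{-cn/\ln n})$ on the whole of $0<x<1$, for any $c<\pi^2/4$. The standard form can leave an error which is a power of $1/n$, even if its exponents are refitted. The new bound carries over to the lepton charge asymmetry from $W$ decays. All results are analytic, and no fit to data is made.
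\end{abstract}

\section{Introduction}

A global determination of the PDFs must describe unknown functions of $x$ with finitely many parameters. As the data become more precise, it becomes important to know how quickly the error due to this restriction can be removed. Following Pumplin \cite{Pumplin}, Martin et al.\ \cite{MSTWCP} studied the input form
\begin{equation}
xf(x,Q_0^2)=x^\delta(1-x)^\eta\sum_{i=0}^n c_iT_i(y(x)),
\label{eq:form}
\end{equation}
where the $T_i$ are Chebyshev polynomials and we have absorbed the normalisation in the $c_i$. They selected $y=1-2\sqrt x$ from a few candidates. Fits to pseudo-data indicated that $n=4$ gives an accuracy of about $1$--$2\%$, and the resulting PDFs described the LHC lepton asymmetry much better than before.

The same argument is in use today. The MSHT20 analysis \cite{MSHT20} raised the order to $n=6$, and closure tests support this choice at the present precision \cite{Stress,Review}. Chebyshev polynomials in $\ln x$ have been used for fits \cite{GMR} and, piecewise, for evolution \cite{Chili}. Other approaches employ neural networks \cite{NNPDF}, a linear basis optimised for a sample of such networks \cite{POD}, or a basis of powers and logarithms adapted to the evolution equations \cite{HSW}. The accuracy of these representations has been assessed numerically. We know of no proof of a convergence rate for evolved PDFs, nor of a determination of the best $y(x)$.

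To pose this question we need a class of test functions. Regge theory and counting rules suggest sums of terms $x^\delta(1-x)^\eta$. However, $Q_0^2$ is arbitrary, so a parameterisation should work equally well if such a sum holds at some other scale. We therefore include everything obtained from these sums by evolution. For this class the question has an exact answer.

In Section 2 we find a domain of analyticity common to all these PDFs. In Section 3 we construct the corresponding argument, prove that it is optimal, and compare it with the standard one, both asymptotically and at small $n$. Section 4 removes the cuts on $x$, and Section 5 treats the lepton asymmetry.

Several of the tools have a long history. Mapping a domain of analyticity onto an ellipse to accelerate a fit is due to Cutkosky and Deo, and to Ciulli \cite{CDC}. Costin and Dunne \cite{CD} showed that uniformising a whole Riemann surface, for instance by the elliptic nome, is optimal for the continuation of Taylor series. Elliptic maps like that of Section 3 are used in \cite{HHT}. The contour deformation of Section 2.2 adapts Sauzin's treatment of resurgent functions \cite{Sauzin}, and the rate $e^{-cn/\ln n}$ is familiar from double-exponential methods \cite{DE}. The new results are the continuation theorem for the DGLAP equations, the optimal argument with its uniqueness, and the error bounds for PDFs.

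\section{Analytic Structure of Evolved PDFs}

We call a finite linear combination of terms
\begin{equation}
x^{\delta_l}(1-x)^{\eta_l},\qquad \delta_l\in\mathbb R,\quad \eta_l>-1,
\label{eq:standard}
\end{equation}
a \emph{standard input} for $xf$. This includes the forms of \cite{MSTWCP} at every order $n$, as well as the two-component gluon used there. We evolve in the $\overline{\rm MS}$ scheme at LO, NLO or NNLO, with a fixed number $n_f\ge3$ of flavours, upwards or downwards between scales where the coupling is finite. Let $\cal F$ be the linear span of all the resulting functions $xf_i(x,Q^2)$ and their slopes $\partial(xf_i)/\partial\ln Q^2$, for all standard inputs and all input scales.

\subsection{The modular variable}

Put $p=1$ at LO, and $p=2$ at NLO and NNLO. With $K(k)$ the complete elliptic integral of modulus $k$, define
\begin{equation}
t(x)=\frac{K(\sqrt{1-x^p})}{K(x^{p/2})}.
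\label{eq:t}
\end{equation}
This decreases from $\infty$ to $0$ as $x$ goes from $0$ to $1$. We use the following classical facts about it, and later the usual Jacobi function identities \cite{DLMF}. The inverse is
\begin{equation}
x^{p/2}=4q^{1/2}\prod_{j\ge1}\left(\frac{1+q^{2j}}{1+q^{2j-1}}\right)^4,\qquad q=e^{-\pi t},
\label{eq:nome}
\end{equation}
and $t\to1/t$ exchanges $x^p$ and $1-x^p$. The map $t\mapsto x^p$ is the modular function $\lambda(it)$, the universal covering of $\CC\setminus\{0,1\}$ by the half-plane $\HH=\{\re t>0\}$.

Hence $\xi=\ln(1/x)$ makes $\HH$ the universal cover of $\CC\setminus\Omega$, where $\Omega=(2\pi i/p)\mathbb Z$. A function of $\xi>0$ is holomorphic on $\HH$ precisely when it can be continued along every path avoiding $\Omega$. We shall prove the following.

\medskip\noindent
{\bf (I)} \emph{Every member of $\cal F$ is a holomorphic function of $t$ in $\HH$.}
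\medskip

The standard inputs have this property, since $x$ and $1-x$ do not vanish on $\HH$. The work lies in showing that evolution preserves it.

\subsection{Continuation of convolutions}

In terms of $\xi$, the Mellin convolution is $(f*g)(\xi)=\int_0^\xi f(s)g(\xi-s)\,ds$. Let $d(\xi)$ be the distance from $\xi$ to $\Omega$. It is Lipschitz with constant 1, and because $\Omega$ is a group,
\begin{equation}
d(\xi+\xi')\le d(\xi)+d(\xi').
\label{eq:sub}
\end{equation}
A \emph{$\Lambda$-path} is a piecewise $C^1$ path $\Xi:[0,1]\to\CC\setminus\Omega$ with $\Xi(0)=r\in(0,1]$ and $|\Xi'|\le\Lambda d(\Xi)$. Along it $e^{-\Lambda}r\le d(\Xi)\le e^\Lambda r$. We lift these paths to $\HH$, starting on the real axis, and call the set of their end points $B_\Lambda(r)$.

Every compact subset of $\HH$ lies in some $B_\Lambda(1)$. For $r$ bounded away from zero, $B_\Lambda(r)$ stays in a fixed compact set. For small $r$, its points satisfy $|\ln(\xi/r)|\le\Lambda$. For $\alpha>0$, let ${\cal A}_\alpha$ consist of the holomorphic functions on $\HH$ for which
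\begin{equation}
\|f\|_{\Lambda,\alpha}=\sup_{0<r\le1}\ \Gamma(\alpha)\,r^{1-\alpha}\sup_{B_\Lambda(r)}|f|
\end{equation}
is finite for every $\Lambda$. We claim that $f\in{\cal A}_\alpha$ and $g\in{\cal A}_\beta$ imply $f*g\in{\cal A}_{\alpha+\beta}$, with
\begin{equation}
\|f*g\|_{\Lambda,\alpha+\beta}\le e^\Lambda\,\|f\|_{\Lambda,\alpha}\|g\|_{\Lambda,\beta}.
\label{eq:conv}
\end{equation}

To see this, fix a $\Lambda$-path $\Xi(\sigma)$ starting at $r$. Following \cite{Sauzin}, move each point $s\in[0,r]$ of the contour according to
\begin{equation}
\partial_\sigma\zeta=\Xi'(\sigma)\,\frac{d(\zeta)}{d(\zeta)+d(\Xi-\zeta)},\qquad\zeta(0,s)=s.
\label{eq:flow}
\end{equation}
By (\ref{eq:sub}) the denominator is at least $d(\Xi)$. It follows that the fraction is Lipschitz in $\zeta$ with constant $1/d(\Xi)$. So the flow exists, and $|\partial_s\zeta|\le e^\Lambda$. The end points move as $\zeta(\sigma,0)=0$ and $\zeta(\sigma,r)=\Xi(\sigma)$. The same bound on the denominator gives
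\begin{equation}
|\partial_\sigma\zeta|\le\Lambda d(\zeta),\qquad|\partial_\sigma(\Xi-\zeta)|\le\Lambda d(\Xi-\zeta).
\label{eq:split}
\end{equation}
Thus, for $0<s<r$, both $\zeta$ and $\Xi-\zeta$ are again $\Lambda$-paths, starting at $s$ and $r-s$.

Take a smooth function $\chi(s)\in[0,1]$ which is $0$ for $s\le r/3$ and $1$ for $s\ge2r/3$. For $|z-\Xi(\sigma)|<e^{-\Lambda}r/3$ define
\begin{equation}
h_\sigma(z)=\int_0^r f(v)\,g(z-v)\,\partial_sv\,ds,\qquad v=\zeta(\sigma,s)+\chi(s)\,(z-\Xi(\sigma)).
\end{equation}
The point $v$ is displaced from $\zeta$ only where $d(\zeta)\ge e^{-\Lambda}r/3$, and similarly for $z-v$ and $\Xi-\zeta$. Both therefore lift continuously to $\HH$. The integrand is $O(s^{\alpha-1}(r-s)^{\beta-1})$, so $h_\sigma$ is holomorphic in $z$. For real $z$ near $r$ we have $h_0=f*g$.

For nearby $\sigma,\sigma'$ and fixed $z$, restrict both contours to $\epsilon\le s\le r-\epsilon$. By Cauchy's theorem the two integrals differ by integrals along the two sides of the homotopy. By (\ref{eq:split}) these sides have length $O(\epsilon)$, so they contribute $O(\epsilon^\alpha+\epsilon^\beta)$. Letting $\epsilon\to0$ gives $h_\sigma=h_{\sigma'}$.

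We have thus continued $f*g$ along $\Xi$. Every piecewise $C^1$ path from $r$ that avoids $\Omega$ is a $\Lambda$-path for some $\Lambda$, so $f*g$ is holomorphic on $\HH$. For a positive real path the contour stays real, so we recover the ordinary convolution for all $\xi>0$. Finally, at $z=\Xi(1)$ we have $v=\zeta$, and
\begin{equation}
|h_1(z)|\le e^\Lambda\|f\|_{\Lambda,\alpha}\|g\|_{\Lambda,\beta}\int_0^r\frac{s^{\alpha-1}(r-s)^{\beta-1}}{\Gamma(\alpha)\Gamma(\beta)}\,ds ,
\end{equation}
which is (\ref{eq:conv}).

\subsection{The evolution operator}

In the flavour basis the splitting functions up to NNLO are \cite{CFP,MVV}
\begin{equation}
P_{ij}=\delta_{ij}\left[\frac{A_i}{(1-x)_+}+B_i\,\delta(1-x)\right]+P^{\rm reg}_{ij}(x),
\end{equation}
where each term is a polynomial in $\alpha_S$. We need three properties of the published expressions.
\begin{enumerate}
\item $P^{\rm reg}$ is a finite sum of harmonic polylogarithms with indices $0,\pm1$, multiplied by rational functions with poles only at $0,\pm1$. At LO it is rational, with at most a pole at $0$.
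\item As $x\to1$ it grows at most like a power of $\ln(1-x)$.
\item As $x\to0$ it is $O(x^{-1}|\ln x|^k)$ for some $k$. The differences $q_i-\bar q_i$ evolve among themselves, with kernels that are $O(|\ln x|^k)$.
\end{enumerate}
The first property makes $P^{\rm reg}$ holomorphic on $\HH$. Near $\xi=0$ it is a polynomial in $\ln\xi$ with meromorphic coefficients, and the second property forces these to be holomorphic.

Write $\hat f(N)=\int_0^1x^{N-1}f\,dx=\int_0^\infty e^{-N\xi}f\,d\xi$. The moment of $1/(1-x)_+$ is $-\psi(N)-\gamma_E$, and Binet's integral for $\psi(N)-\ln N$ gives
\begin{align}
\hat P_{ij}&=\delta_{ij}\,(-A_i\ln N+B_i-\gamma_EA_i)+\hat R_{ij},\label{eq:P}\\
R_{ij}&=P_{ij}^{\rm reg}+\delta_{ij}A_i\left(\frac1{1-e^{-\xi}}-\frac1\xi\right)\in{\cal A}_{1/2}.
\end{align}

We solve $\partial_\tau\hat f=\hat P\hat f$, where $\tau=\ln Q^2$, by exponentiating the diagonal term and iterating $\hat R$. A term with $m$ insertions, at ordered scales $\tau_1,\dots,\tau_m$, follows a sequence of flavours $i_0,\dots,i_m$. It carries a factor $e^bN^{-a}$, where
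\begin{equation}
a=\int A_{i(\tau)}\,d\tau,\qquad b=\int(B_{i(\tau)}-\gamma_EA_{i(\tau)})\,d\tau .
\end{equation}
Both are bounded, uniformly in $m$ and in the sequence. Let $a_-$ be the infimum of $a$, and choose an integer $J\ge0$ with $a_-+J\ge2$. Since $N^{-s}$ is the transform of $u_s=\xi^{s-1}/\Gamma(s)$, the evolution operator multiplied by $N^{-J}$ is the transform of
\begin{equation}
H_{ji}=\sum_{m\ge0}\ \sum_{i_0=i,\dots,i_m=j}\ \int_{\rm ordered}\!\!d\tau_1\cdots d\tau_m\;e^b\,u_{a+J}*R_{i_mi_{m-1}}(\tau_m)*\cdots*R_{i_1i_0}(\tau_1).
\label{eq:dyson}
\end{equation}
The ordered region has volume $|\tau-\tau_0|^m/m!$. Weighted by $e^{-N\xi}$ with $N>1$, each factor is absolutely integrable on the real axis, which justifies transforming term by term.

The functions $u_{a+J}$ are bounded in ${\cal A}_1$ and continuous in $a$. By (\ref{eq:conv}), the $m$th term of (\ref{eq:dyson}) then has norm $\|\cdot\|_{\Lambda,1+m/2}$ at most $C_\Lambda^{m+1}/m!$. The series converges in ${\cal A}_1$. Each component of a standard input $f_0$ belongs to some ${\cal A}_\alpha$, so the solution
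\begin{equation}
f=\partial_\xi^J\,(H*f_0)
\label{eq:sol}
\end{equation}
is holomorphic on $\HH$. The slope involves one more factor $\hat P$. Now $N^{-1}\ln N$ is the transform of $-\ln\xi-\gamma_E$, so $N^{-1}\hat P$ is the transform of an element of ${\cal A}_{1/2}$. The slope is therefore of the form (\ref{eq:sol}) with $J+1$ derivatives. This completes the proof of (I).

The last step also applies to the NNLO heavy-flavour matching conditions \cite{Buza}, which have the structure (\ref{eq:P}). Crossing thresholds therefore preserves holomorphy as well.

\section{Parameterising PDFs with the Optimal Chebyshev Argument}

Fix a range $0<x_{\min}\le x\le x_{\max}<1$. By an \emph{argument} we mean a continuous decreasing bijection $y(x)$ from this range to $[-1,1]$, whose inverse is $C^1$ on $(-1,1)$. A linear change of $y$ does not alter the functions spanned by (\ref{eq:form}), so $1-2\sqrt x$ and $\ln x$ are covered. For $F=xf$ let
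\begin{equation}
G=\frac{F}{x^\delta(1-x)^\eta},\qquad
\varepsilon_n=\min_{c_i}\ \max_{x_{\min}\le x\le x_{\max}}\Big|G-\sum_{i=0}^nc_iT_i(y)\Big| .
\end{equation}
We say that $y$ \emph{achieves the rate} $\rho>1$ if, for each $F\in\cal F$, some real $\delta,\eta$ give $\limsup\varepsilon_n^{1/n}\le1/\rho$. The exponents may depend on $F$, but here not on $n$.

Let $E_\rho$ be the open ellipse $\{\cos\theta:|\im\theta|<\ln\rho\}$. We use Bernstein's theorems \cite[Ch.~8]{ATAP}. First, $\limsup\varepsilon_n^{1/n}\le1/\rho$ if and only if $G$ extends holomorphically in $y$ to $E_\rho$. Second, if $|G|\le M$ in $E_r$, its Chebyshev coefficients and truncated series $G_n$ obey
\begin{equation}
|c_i|\le2Mr^{-i},\qquad\max_{[-1,1]}|G-G_n|\le\frac{2Mr^{-n}}{r-1}.
\label{eq:bern}
\end{equation}

\subsection{The new argument}

Put $t_{\max}=t(x_{\min})$, $t_{\min}=t(x_{\max})$ and
\begin{equation}
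\kappa=t_{\min}/t_{\max},\qquad\bar\kappa=\sqrt{1-\kappa^2},\qquad L=K(\bar\kappa),\qquad L'=K(\kappa).
\end{equation}
We propose to use
\begin{equation}
\boxed{\;y_*(x)=\cos\left(\frac{\pi t_{\max}}{L}\int_{t(x)}^{t_{\max}}\frac{dt'}{\sqrt{(t_{\max}^2-t'^2)(t'^2-t_{\min}^2)}}\right)\;}
\label{eq:ystar}
\end{equation}
in (\ref{eq:form}). Equivalently, $y_*=\cos(\pi u/L)$ and $t=t_{\max}\dn(u,\bar\kappa)$. This function contains no fitted parameters and need only be tabulated once. Define
\begin{equation}
\ln\rho_*=\frac{\pi L'}{L}=\frac{\pi^2}{2\ln(4/\kappa)-\kappa^2/2+O(\kappa^4)} .
\label{eq:rho}
\end{equation}

The function $t_{\max}\dn u$ maps the rectangle $0<\re u<L$, $|\im u|<L'$ conformally onto $\HH$, slit along the real axis outside $(t_{\min},t_{\max})$. The function $\cos(\pi u/L)$ maps it onto $E_{\rho_*}$, slit along the real axis outside $(-1,1)$. Both maps glue conjugate points of the vertical sides. Hence \emph{$y_*$ is a conformal bijection from $\HH$ to $E_{\rho_*}$}.

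By (I), every $G$ is holomorphic in $E_{\rho_*}$, for any $\delta$ and $\eta$. So $y_*$ achieves the rate $\rho_*$. Moreover, $y_*$ continues monotonically to all $0<x<1$, with the finite limits $\pm\frac12(\rho_*+\rho_*^{-1})$ at the ends. The exponents in (\ref{eq:form}) thus keep their usual meaning, and the Chebyshev series converges even outside the chosen range.

We shall need the shape of the smaller ellipses. For real $u$ and $|v|<L'$, write $S,C,D$ for $\sn,\cn,\dn$ of $(u,\bar\kappa)$, and $S_1,C_1,D_1$ for those of $(v,\kappa)$. The addition formula is
\begin{equation}
\dn(u+iv,\bar\kappa)=\frac{DC_1D_1-i\bar\kappa^2SCS_1}{1-D^2S_1^2}.
\end{equation}
The real part is smallest at $D=\kappa$. Also $\bar\kappa|C|\le D$ and $\bar\kappa\le D_1$, so $|\tan\arg t|\le|S_1|/C_1$. The Jacobi amplitude of $v$ does not exceed $|v|$ in size, and we obtain
\begin{equation}
\re t\ge t_{\min}\,C_1/D_1,\qquad|\arg t|\le|v| .
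\label{eq:geom}
\end{equation}

\subsection{Optimality and uniqueness}

We now prove our main result.

\medskip\noindent
{\bf (II)} \emph{The argument $y_*$ achieves the rate $\rho_*$. If any argument $y$ achieves a rate $\rho\ge\rho_*$, then $y=y_*$ and $\rho=\rho_*$.}
\medskip

Suppose that $y$ achieves some rate $\rho>1$. We show in three steps that $x(y)$ is holomorphic in $E_\rho$ and that $x^p$ omits $0$ and $1$ there.

First, $x(y)$ is meromorphic. For each $c>0$, take $F=1+cx$, with its exponents $\delta_c,\eta_c$. The corresponding $G_c$ is holomorphic in $E_\rho$, and on the interval
\begin{equation}
\frac{G_c'(y)}{G_c(y)}=x'(y)\,\omega_c(x),\qquad\omega_c=\frac c{1+cx}-\frac{\delta_c}x+\frac{\eta_c}{1-x}.
\end{equation}
Each rational function $\omega_c/\omega_1$ of $x$ is therefore meromorphic in $y$. By L\"uroth's theorem, the field which they generate is $\CC(r(x))$ for a single non-constant rational function $r$.

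Let $Z$ be the finite set consisting of $0,1,\infty$ and the zeros of $\omega_1$. Choose $c\ne1$ so that $r(-1/c)$ is neither a critical value of $r$ nor in $r(Z)$. The fibre of $r$ through $-1/c$ then has $\deg r$ distinct points, all outside $Z$. All are poles of $\omega_c/\omega_1$, since this is a function of $r$ with a pole at $-1/c$. But it has no other pole outside $Z$, so $\deg r=1$. Thus $x$ belongs to the field, and $x(y)$ is meromorphic in $E_\rho$.

Second, $x(y)$ omits $0,1,\infty$. Take $F=1+x^\gamma$ with $\gamma$ irrational, and suppose that $x(y)$ has a zero or pole of order $l$ at some point. On circling that point, the two terms of $G$ acquire phases whose ratio is $e^{\pm2\pi il\gamma}\ne1$. The terms are linearly independent, so $G$ cannot be single-valued, a contradiction. Using $F=1+(1-x)^\gamma$ excludes $x=1$ in the same way. Consequently $\ln x$ and $\ln(1-x)$ are holomorphic in $E_\rho$, and so is every $F\in\cal F$.

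Third, beyond LO, $x(y)$ omits $-1$. Take an input with $f_q=1$ for one quark and all other partons zero. Subtract the initial slope of an antiquark of another flavour from that of $\bar q$. The result is $\int_x^1P^V_{q\bar q}(z)\,dz/z$. At NNLO, a linear combination of two input scales isolates the two-loop term. This is a non-zero multiple of \cite{CFP}
\begin{equation}
\frac{1+x^2}{1+x}\,S_2(x)+(1+x)\ln x+2(1-x),\qquad\frac{dS_2}{dx}=\ln x\left(\frac1x-\frac2{1+x}\right).
\end{equation}
Its integral is holomorphic in $y$, so $S_2(x(y))$ is meromorphic. If $1+x(y)$ had a zero of order $l$, then $dS_2/dy$ would have the residue $-2l\ln(-1)$ there. This is non-zero on every branch of the logarithm, which is impossible for the derivative of a meromorphic function.

Since $E_\rho$ is simply connected, $x(y)^p$ now lifts to a holomorphic map $t:E_\rho\to\HH$, agreeing with (\ref{eq:t}) on the interval. Composing with $y_*$ gives a holomorphic map $E_\rho\to E_{\rho_*}$ which fixes $\pm1$. If $\rho\ge\rho_*$, its restriction to $E_{\rho_*}$ is a self-map with two interior fixed points. By the Schwarz lemma it is the identity. Hence $y=y_*$ and $\rho=\rho_*$, which proves (II).

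\subsection{Comparison with the arguments in use}

The second step above also limits the rates of the existing choices. The ellipse cannot contain $x=0$ for polynomials in $\sqrt x$, or $x=1$ for polynomials in $\ln x$. With $\xi_+=\ln(1/x_{\min})$ and $\xi_-=\ln(1/x_{\max})$, their rates are therefore at most
\begin{equation}
\rho_{\rm sqrt}=\frac{x_{\max}^{1/4}+x_{\min}^{1/4}}{x_{\max}^{1/4}-x_{\min}^{1/4}},\qquad
\rho_{\rm log}=\frac{\sqrt{\xi_+}+\sqrt{\xi_-}}{\sqrt{\xi_+}-\sqrt{\xi_-}} .
\label{eq:old}
\end{equation}
Asymptotically, the number of extra polynomials needed per digit of accuracy is proportional to $1/\ln\rho$. As $x_{\min}\to0$ this grows like $x_{\min}^{-1/4}$ for the standard argument, and only like $\ln\ln(1/x_{\min})$ for $y_*$. Values are given in Table~\ref{tab:rates}. The first row is the range of the PDF-level closure test in \cite{Stress}, and the last is the valence range of \cite{MSTWCP}.

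\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c|c|c|c}
\hline\hline
$x$ range&$t_{\min}$&$t_{\max}$&$\rho_{\rm sqrt}$&$\rho_{\rm log}$&$\rho_*$&$\ln\rho_*/\ln\rho_{\rm sqrt}$\\
\hline
$10^{-5}$ -- $0.99$&0.4703&8.212&1.119&1.061&3.20&10.3\\
$10^{-5}$ -- $0.9$&0.7255&8.212&1.123&1.212&3.65&11.2\\
$10^{-4}$ -- $0.9$&0.7255&6.746&1.229&1.240&3.92&6.6\\
$0.01$ -- $0.68$&1.035&3.814&2.069&1.815&6.34&2.5\\
\hline\hline
\end{tabular}
\caption{The rates (\ref{eq:rho}) and (\ref{eq:old}) at NLO and NNLO.}
\label{tab:rates}
\end{table}

\subsection{Bounds for a small number of polynomials}

Rates alone say nothing about $n=4$ or $6$, so we give an example with explicit constants. Consider a PDF with two Regge powers that differ by $0.1$. We hold $\delta$ and $\eta$ at their true end-point values, so that the term to be approximated is $G=x^{0.1}$. We take $p=2$ and $10^{-5}\le x\le0.9$.

For the standard argument write $\sqrt x=h(\cosh\theta_0-y)$, where $h=0.47276$ and $\theta_0=\ln\rho_{\rm sqrt}=0.11560$. We insert
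\begin{equation}
\frac{\sinh\theta}{\cosh\theta-y}=1+2\sum_{m\ge1}e^{-m\theta}T_m(y)
\end{equation}
in the representation $s^\alpha=\pi^{-1}\sin(\pi\alpha)\int_0^\infty v^{\alpha-1}s\,(s+v)^{-1}dv$, with $s=\sqrt x$ and $\alpha=0.2$. For $m\ge1$ this gives
\begin{equation}
c_m=-\frac{2\sin\pi\alpha}\pi\int_{\theta_0}^\infty[h(\cosh\theta-\cosh\theta_0)]^\alpha e^{-m\theta}\,d\theta .
\end{equation}
The alternating trapezoidal average over the extrema of $T_{n+1}$ has norm one and annihilates polynomials of degree $n$. On $G$ it equals $c_{n+1}+c_{3(n+1)}+\cdots$. All these terms have the same sign, so $\varepsilon_n\ge|c_{n+1}|$. Using $\cosh(\theta_0+u)-\cosh\theta_0\ge\theta_0u+u^2/2\ge\sqrt{2\theta_0}\,u^{3/2}$, we find
\begin{equation}
\varepsilon_n\ge0.249\,(n+1)^{-1.3}\,1.1226^{-(n+1)}\qquad\mbox{for }y=1-2\sqrt x .
\label{eq:lo}
\end{equation}

For the new argument, (\ref{eq:nome}) and Euler's identity $\prod(1+q^j)=\prod(1-q^{2j-1})^{-1}$ give $x^{0.1}=4^{0.1}q^{0.05}B(-q)$, where
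\begin{equation}
B(q)=\prod_{j\ge1}\left[(1-q^{2j-1})(1-q^{4j-2})\right]^{-0.4}=1+0.4q+0.68q^2+\cdots
\end{equation}
has positive coefficients. The three terms shown contribute at most $4^{0.1}\times2.08<2.39$ in modulus on all of $\HH$.

On $E_{\sqrt{\rho_*}}$ we have $|v|<L'/2$, where $C_1/D_1\ge(1+\bar\kappa)^{-1/2}$. By (\ref{eq:geom}), $\re t\ge t_{\min}/\sqrt2>1/2$ there. The remaining terms are thus bounded by their positive sum at $q=e^{-\pi/2}=0.20788$. At this point $B=1.12153$, while its first three terms add to $1.11254$. The remainder contributes less than $4^{0.1}\times0.0090<0.0104$. Applying (\ref{eq:bern}) to the two parts, with $r=3.65$ and $r=1.91$, gives
\begin{equation}
\varepsilon_n\le1.81\times3.65^{-n}+0.023\times1.91^{-n}\qquad\mbox{for }y=y_* .
\label{eq:hi}
\end{equation}

The two bounds are compared in Table~\ref{tab:finite}. The new argument is already better at $n=4$. At $n=6$ it is better by a factor of at least seven, and it then outperforms the standard argument with $n=14$. Refitting $\delta$ would change both errors in this example. We allow for refitting in Section 4.2.

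\begin{table}[htb]
\centering
\small
\begin{tabular}{l|c|c|c|c|c}
\hline\hline
$n$&4&6&8&10&14\\
\hline
$1-2\sqrt x$: $\varepsilon_n\ge$&$1.7\times10^{-2}$&$8.8\times10^{-3}$&$5.0\times10^{-3}$&$3.0\times10^{-3}$&$1.29\times10^{-3}$\\
$y_*$: $\varepsilon_n\le$&$1.2\times10^{-2}$&$1.24\times10^{-3}$&$1.9\times10^{-4}$&$4.0\times10^{-5}$&$2.8\times10^{-6}$\\
\hline\hline
\end{tabular}
\caption{The bounds (\ref{eq:lo}) and (\ref{eq:hi}) for $G=x^{0.1}$.}
\label{tab:finite}
\end{table}

\section{Extending the Parameterisation to All $x$}

Sum rules involve all values of $x$, and evolution involves values up to $x=1$. We therefore need a bound without cuts.

\subsection{Convergence with the new argument}

Let $F=xf$ be evolved from a standard input with $\delta_l\ge\delta_0$ and $\eta_l\ge\eta_0>-1$. Choose
\begin{equation}
\eta\le\eta_0+a_-,\qquad\delta<\min(\delta_0,0).
\label{eq:exps}
\end{equation}
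For a valence distribution we may instead take $\delta<\min(\delta_0,1)$, where $\delta_0$ refers to the valence inputs. We use (\ref{eq:ystar}) with $t_{\max}=n$ and $t_{\min}=1/n$.

\medskip\noindent
{\bf (III)} \emph{For every $\epsilon>0$ and $c<\pi^2/4$ there is a constant $C$ such that, for all $n\ge2$, some $F_n$ of the form (\ref{eq:form}) satisfies}
\begin{equation}
|F(x)-F_n(x)|\le C\,e^{-cn/\ln n}\,x^{\delta-\epsilon}(1-x)^{\eta-\epsilon},\qquad0<x<1 .
\label{eq:full}
\end{equation}

We first show that $G$ is bounded on each sector $|\arg t|\le\phi<\pi/2$. By (I), only the limits $t\to\infty$ and $t\to0$ need attention. In both regions the convolutions in (\ref{eq:dyson}) and (\ref{eq:sol}) can be taken along the ray from $0$ to $\xi$, since this gives a holomorphic function which is correct for $\xi>0$.

As $t\to\infty$, (\ref{eq:nome}) gives $\xi=(\pi t-\ln16)/p+o(1)$. So $\xi$ stays in a sector $|\arg\xi|\le\phi'<\pi/2$. Put $\nu=1-\delta$. Near $x=0$ the kernel $P^{\rm reg}$ is a polynomial in $\ln x$ with meromorphic coefficients, so property 3 holds throughout this sector. By (\ref{eq:exps}), $|R|e^{-\nu\re\xi}$ and $|f_0|e^{-\nu\re\xi}$ have uniformly bounded integrals along its rays. Also, $|u_{a+J}|e^{-\nu\re\xi}$ is bounded. The $m$th term of $H*f_0$ is thus at most $C^{m+1}e^{\nu\re\xi}/m!$. We sum over $m$ and apply Cauchy's estimate on unit discs in a slightly wider sector. This gives $|f|\le C|x|^{-\nu}$, that is $|F|\le C|x|^\delta$.

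As $t\to0$, we have $1-x^p=16e^{-\pi/t}(1+o(1))$, and hence $\ln\xi=-\pi/t+O(1)$. So $\xi$ stays in a region $|\xi|<1$, $|\arg\xi|\le C(1+\ln(1/|\xi|))$ of the Riemann surface of $\ln\xi$. There $|R|\le C(1+|\ln\xi|)^k$, and the integral of $|R|$ from $0$ to $\xi$ is uniformly bounded. Summing (\ref{eq:dyson}) gives $|H|\le C|\xi|^{a_-+J-1}$, so $|H*f_0|\le C|\xi|^{a_-+J+\eta_0}$. Cauchy's estimate on discs of radius $|\xi|/2$, in a slightly larger region of the same kind, gives $|F|\le C|\xi|^{a_-+\eta_0}\le C'|1-x|^\eta$.

Hence $|G|\le M$ on the sector, with $M$ independent of $n$. Since $\phi<\pi/2\le L'$, (\ref{eq:geom}) shows that the sector contains the image of $E_r$, where $r=e^{\pi\phi/L}$. For $\kappa=n^{-2}$ we have $L=2\ln(2n)+o(1)$. By (\ref{eq:bern}), the truncated series satisfies
\begin{equation}
|G-G_n|\le C\ln n\;e^{-\pi\phi n/L}\qquad\mbox{for }1/n\le t\le n .
\end{equation}
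Taking $\phi$ close to $\pi/2$ proves (\ref{eq:full}) on this range.

Outside it, $y_*$ still lies in $E_{\rho_*}$, where $|T_i|\le\rho_*^i$. Therefore
\begin{equation}
|G-G_n|\le M+2M(n+1)\rho_*^n=e^{O(n/\ln n)} .
\end{equation}
On the other hand, (\ref{eq:nome}) shows that either $x^p$ or $1-x^p$ is at most $16e^{-\pi n}$. The factor $x^\epsilon(1-x)^\epsilon$ is then $O(e^{-\pi\epsilon n/p})$, which outweighs this growth. This proves (III).

\subsection{Convergence with the standard argument}

No such bound holds for polynomials in $\sqrt x$. Consider the two-power standard input
\begin{equation}
F=x^{\delta_0}(1-x)^{\eta_0}(1+c_0x^\gamma),\qquad c_0\ne0,\quad0<\gamma<\tfrac12 .
\end{equation}

\noindent
{\bf (IV)} \emph{Let $\delta,\eta$ vary freely in a bounded set. There are $C,k>0$ such that, for all large $n$, every function of the form (\ref{eq:form}) with $y=1-2\sqrt x$ differs from $F$ by at least $Cn^{-k}$ somewhere in $n^{-6}\le x\le1/4$.}
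\medskip

Put $s=\sqrt x$ and $h=n^{-3}$. On $h\le s\le1/2$ the prefactor is at least a fixed power of $h$. It therefore suffices to bound $\Delta=\max|G-P_n|$ on this interval, for any polynomial $P_n(s)$ of degree $n$. Here
\begin{equation}
G=(s^\alpha+c_0s^{\alpha+\beta})(1-s^2)^{\eta_0-\eta},\qquad\alpha=2(\delta_0-\delta),\quad\beta=2\gamma .
\end{equation}
Fix $b$ with $|\alpha|+1\le b$ on the allowed set, and an integer $j>6b$. We may assume $\Delta\le1$, so that $|P_n|\le Ch^{-b}$. Markov's inequality gives $|P_n^{(j)}|\le Cn^{2j}h^{-b}$. On $[h,2^{j+1}h]$, the polynomial $P_n$ thus differs from its Taylor polynomial of degree $j-1$ by $O(h^{j/3-b})=o(h^b)$.

One of $\alpha$ and $\alpha+\beta$ is at a distance of at least $\frac12\min(\beta,1-\beta)$ from the integers. Call it $\alpha'$, and call the other $\alpha''$. With $({\sf D}g)(s)=g(2s)$, apply
\begin{equation}
{\cal L}=({\sf D}-2^{\alpha''})\prod_{l=0}^{j-1}({\sf D}-2^l)
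\end{equation}
at $s=h$. This has bounded coefficients, and it annihilates $s^{\alpha''}$ and all polynomials of degree below $j$. Hence ${\cal L}P_n=o(h^b)$. It multiplies $s^{\alpha'}$ by a number bounded away from zero. The rest of $G$ is $O(s^{\alpha+2})$, so $|{\cal L}G|\ge Ch^{\alpha'}\ge Ch^b$. It follows that $\Delta\ge Ch^b$, which proves (IV).

In summary, reaching an accuracy $\varepsilon$ in the sense of (\ref{eq:full}) can require a power of $1/\varepsilon$ standard polynomials. With the new argument, $O(\ln(1/\varepsilon)\ln\ln(1/\varepsilon))$ always suffice.

\section{Lepton Asymmetry at the LHC and Parameterisation Error}

Suppose that the true PDFs at $Q_0^2$ are of the type covered by (III), with $\eta>0$ and $\delta>-1$, and with $\delta>0$ for the valence quarks. Put $e_n=e^{-cn/\ln n}$, and take $\epsilon$ small. The right-hand side of (\ref{eq:full}) is then integrable in the number and momentum sum rules. These can be restored by rescaling the $u_V$, $d_V$ and gluon normalisations by $1+O(e_n)$. In the norm $\|f\|=\max_i\sup_xx^2|f_i(x)|$, the input error is $O(e_n)$.

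We evolve upwards to $M_W^2$, in the perturbative region where all $A_i>0$. Then $a_->0$, and (\ref{eq:dyson}) is an integrable kernel already for $J=0$, because $\int_0^\infty e^{-2\xi}u_a\,d\xi=2^{-a}\le1$. Summing the series gives
\begin{equation}
\|f(M_W^2)\|\le\|f(Q_0^2)\|\,\exp\left(\sup b+\int d\tau\,\max_i\sum_j\int_0^\infty e^{-2\xi}|R_{ij}|\,d\xi\right).
\end{equation}
Each NNLO flavour threshold adds at most a factor $\ln N$. This is harmless, since $N^{-a}\ln^kN$ is the transform of $(-\partial_a)^ku_a$, which is also absolutely integrable against $e^{-2\xi}$. So the error at $M_W^2$ is still $O(e_n)$.

As in Section 5 of \cite{MSTWCP}, we use the LO zero-width expressions for $W$ production and decay. With $z=\cos\theta^*$, the lepton rapidity distributions are
\begin{equation}
\sigma^\pm(y_\ell)\propto\sum|V_{qq'}|^2\int_{-z_0}^{z_0}dz\left[(1\mp z)^2q(x_1)\bar q'(x_2)+(1\pm z)^2\bar q'(x_1)q(x_2)\right].
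\end{equation}
Here $q$ is an up-type quark for $\ell^+$ and a down-type quark for $\ell^-$, and
\begin{equation}
z_0^2=1-\frac{4p_{T\min}^2}{M_W^2},\qquad x_{1,2}=x_0\,e^{\pm(y_\ell-{\rm artanh}\,z)},\qquad x_0=\frac{M_W}{\sqrt s}.
\end{equation}
Since $x_1x_2=x_0^2$, the error in each product of PDFs is at most $Ce_nx_0^{-4}$. The errors $\Delta^\pm=\sigma_n^\pm-\sigma^\pm$ are therefore $O(e_n)$, uniformly in $y_\ell$ and $p_{T\min}$. The asymmetry $A_\ell=(\sigma^+-\sigma^-)/(\sigma^++\sigma^-)$ obeys the identity
\begin{equation}
A_{\ell,n}-A_\ell=\frac{(1-A_\ell)\Delta^+-(1+A_\ell)\Delta^-}{\sigma^++\sigma^-+\Delta^++\Delta^-}.
\end{equation}
Thus, at a fixed collider energy and for large $n$,
\begin{equation}
|A_{\ell,n}-A_\ell|\le C\,e^{-cn/\ln n}\qquad\mbox{for any }c<\pi^2/4 .
\end{equation}
This holds uniformly over any set of rapidities and $p_T$ cuts on which $\sigma^\pm\ge0$ and $\sigma^++\sigma^-$ is bounded away from zero.

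\section{Conclusions}

We have shown that PDFs evolved from standard inputs, up to NNLO, are holomorphic in a half-plane of the modular variable (\ref{eq:t}). This fixes the best argument of the Chebyshev parameterisation uniquely to be (\ref{eq:ystar}). On the range $10^{-5}\le x\le0.99$, the exponent in its guaranteed rate of convergence is over ten times that of $1-2\sqrt x$. On the whole interval, it gives an error $O(e^{-cn/\ln n})$ where the standard form can give only a power of $1/n$. The new bound also holds for the lepton asymmetry.

These statements have definite limits. They concern PDFs evolved from inputs of the form (\ref{eq:standard}), and it is an assumption that the proton is well described in this way. Neural networks, and the ratio $\bar d/\bar u$ parameterised in MSHT20, can introduce further complex singularities and are not covered. The optimality is among Chebyshev expansions (\ref{eq:form}), rather than among all possible bases. The constants in (III) and (IV) have not been evaluated, and our explicit comparison at small $n$ is for one example with fixed exponents.

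We have not performed a global fit, so we make no claim about the change in $\chi^2$ for present data. Such a test needs only the replacement of $y(x)$ in an existing code, together with numerical evaluation of the sum-rule integrals.

\end{document}
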